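\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\begin{document}

\title[Wright's conjecture with diffusion]{Wright's conjecture for the KPP-Fisher equation with spatio-temporal delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\pi/2$ is the exact threshold of global stability for the reaction-diffusion equation $u_t=\Delta u+u\,(1-e^{\tau\Delta}u(t-\tau,\cdot))$, $u\ge 0$, in every space dimension. If $\tau\le\pi/2$, each nontrivial solution converges to $1$ in the region $|x|\le ct$, $c<2$. Positive traveling fronts exist for all speeds $c\ge2$ if and only if $\tau\le \pi/2$. Both results come from a Liouville theorem which remains valid when the heat semigroup is replaced by an arbitrary Markov semigroup.
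\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent The logistic equation with diffusion and delay has two standard forms. The first is the delayed KPP-Fisher equation
\begin{equation}\label{loc}
u_t(t,x)=\Delta u(t,x)+u(t,x)(1-u(t-\tau,x)),\quad u\ge0,\ x\in\R^d .
\end{equation}
The second goes back to Britton \cite{Br} and takes into account that individuals keep moving during the delay:
\begin{equation}\label{E}
u_t=\Delta u+u(1-w),\qquad w(t,x)=\int_{\R^d}\frac{e^{-|x-\xi|^2/(4\tau)}}{(4\pi\tau)^{d/2}}\,u(t-\tau,\xi)\,d\xi .
\end{equation}
Spatially constant solutions of both models satisfy Hutchinson's equation
\begin{equation}\label{H}
\Phi'(t)=\Phi(t)(1-\Phi(t-\tau)).
\end{equation}
Wright \cite{W} showed that the positive solutions of \eqref{H} tend to $1$ if $\tau\le3/2$, and conjectured that this remains so up to $\tau=\pi/2$. His conjecture was confirmed, with computer assistance, in \cite{BCKN,BJ}.

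A basic question is whether these results survive diffusion. Hasik and Trofimchuk \cite{HT2} extended the $3/2$-theorem to traveling waves of \eqref{loc}: for $\tau\le3/2$ and each $c\ge2$ there is a positive front $u=\phi(\nu\cdot x+ct)$, $|\nu|=1$, with $\phi(-\infty)=0$ and $\phi(+\infty)=1$. They pointed out that $[0,\pi/2]$ is the largest interval of delays for which such a statement can be expected. See also \cite{DN,HT1,ST}. These works study the equation for the profile $\phi$ and use the slow oscillation of its solutions, a tool which is not available for general solutions of the partial differential equation. For \eqref{loc}, convergence to the equilibrium was proved for small delays in \cite{F2}, while large delays can produce unbounded solutions \cite{F1}. For \eqref{E} and its close relatives, the results known to us on convergence and on fronts require small delays, monotone profiles, or an additional instantaneous self-limitation term, cf. \cite{ABBG,GS,WLR}. We are not aware of even a $3/2$-theorem for this model.

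We prove that Wright's conjecture holds for \eqref{E} in full.

\begin{theorem}\label{T1}
Let $\tau\le\pi/2$. Let $u$ solve \eqref{E} for $t>0$, with bounded continuous non-negative data on $[-\tau,0]\times\R^d$ and $u(0,\cdot)\not\equiv0$. Then
$$
\lim_{t\to+\infty}\ \sup_{|x|\le ct}|u(t,x)-1|=0\quad\text{for each }0\le c<2 .
$$
The convergence is uniform on $\R^d$ if $\inf u(0,\cdot)>0$. It is also uniform for the Neumann problem in a bounded smooth domain, with $w$ defined by the Neumann heat kernel.
\end{theorem}

\begin{theorem}\label{T2}
Equation \eqref{E} has a positive traveling front for every speed $c\ge2$ if and only if $\tau\le\pi/2$.
\end{theorem}

Theorem \ref{T1} is sharp as well, since \eqref{H} has non-constant periodic solutions for $\tau>\pi/2$. Both theorems are deduced from a statement in which the Laplacian plays no special role. Let $P_t$, $t\ge0$, be the semigroup of a jointly measurable Markov transition function on a measurable space $X$; thus $P_t$ is positive and $P_t1=1$. A bounded measurable function $u$ on $\R\times X$ is called an \emph{entire solution} if, for all $s\le t$,
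\begin{equation}\label{mild}
u(t)=P_{t-s}u(s)+\int_s^tP_{t-r}\big[u(r)(1-w(r))\big]\,dr,\qquad w(t):=P_\tau u(t-\tau).
\end{equation}

\begin{theorem}\label{T3}
If $\tau\le\pi/2$, then $u\equiv1$ is the only entire solution with $\inf u>0$.
\end{theorem}

No symmetry of $P_t$ is needed, so Theorem \ref{T3} also covers advection, fractional and non-local dispersal, and migration on networks. We do need the same semigroup to appear in the dispersal term and in the delayed term. For this reason the paper does not decide the corresponding stability question for \eqref{loc}.

We use the following known facts about \eqref{H}. Part (a) enters only for $3/2<\tau\le\pi/2$, and part (b) only in the `only if' half of Theorem \ref{T2}.

\begin{proposition}\label{ode}
{\rm (a) \cite{BCKN,BJ,W}} If $\tau\le\pi/2$, each positive solution of \eqref{H} tends to $1$.

{\rm (b) \cite{J,KY,Wa,X}} If $\tau>\pi/2$, equation \eqref{H} has exactly one slowly oscillating periodic orbit $\gamma\subset C[-\tau,0]$. It is asymptotically stable and attracts each solution whose initial segment takes values in $(0,1)$.
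\end{proposition}

The proof of Theorem \ref{T3} is a comparison principle: the range of an entire solution lies inside every swing of a suitable oscillating solution $\Phi$ of \eqref{H}. Comparing trajectories in the plane $(\Phi(t-\tau),\Phi(t))$ is an idea of Kaplan and Yorke \cite{KY}, and it is classical that diffusion preserves convex sets \cite{We}. To combine the two, we show in Section \ref{AF} that the curves $t\mapsto(\Phi(t),\Phi(t+\sigma))$, $0<\sigma\le\tau$, are convex when the amplitude of $\Phi$ is moderate. In Section \ref{BR} we prove that these curves enclose the values of $(P_\sigma u(t-\sigma),u(t))$. The first step of this comparison recovers Wright's estimates, which bring the amplitude into the required range.

\section{Auxiliary functions}\label{AF}

In this section $\tau>1$. Fix $a>0$, $a\ne1$, and let $\Phi$ solve \eqref{H} for $t>0$ with $\Phi=a$ on $[-\tau,0]$. Put $y=\Phi-1$ and $z=\ln\Phi$, so that $z'(t)=-y(t-\tau)$. The function $y$ cannot be eventually of one sign. Otherwise it would tend monotonically to $0$, with $|z(t)|\ge\tau|y(t)|$ for large $t$, whereas $z/y\to1$. Let $Q_0<Q_1<\dots$ be the zeros of $y$, and set
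$$
T_0=0,\quad T_{n+1}=Q_n+\tau,\quad I_n=[T_n,T_{n+1}],\quad A_n=|y(T_n)|,\quad s_n=|y'(Q_n)| .
$$
Then $T_n<Q_n<T_{n+1}$ and $s_n=|y(Q_n-\tau)|$. Inside the \emph{branch} $I_n$, the derivative $\Phi'$ has a constant sign $e_n\in\{1,-1\}$.

On $[Q_n-\tau,Q_n]$ we have $|y|\le A_n$ and $e_nz'\le A_n$. Since $|z(T_{n+1})|$ is the integral of $|y|$ over this interval, we get Wright's estimates
\begin{equation}\label{wr}
|z(T_{n+1})|\le\cM(A_n)\ \text{ if } e_n=1,\qquad |z(T_{n+1})|\le\cN(A_n)\ \text{ if } e_n=-1,
\end{equation}
where
$$
\cM(A)=\int_0^\tau\min\{A,1-e^{-Ar}\}\,dr,\qquad \cN(A)=\int_0^\tau\min\{A,e^{Ar}-1\}\,dr .
$$
Both functions increase with $A$ and $\tau$. Explicitly, $\cN(A)=\tau A+1-A^{-1}(1+A)\ln(1+A)$. Also $\cM(A)=\tau A-1-A^{-1}(1-A)\ln(1-A)$ if $-\ln(1-A)\le\tau A$, and $\cM(A)=\tau-A^{-1}(1-e^{-\tau A})$ otherwise. For $\tau\ge3/2$, power series expansions give
\begin{equation}\label{ser}
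\begin{aligned}
\cM(A)&\le(\tau-\tfrac12)A-A^2/6-A^3/12, && 0<A\le0.58,\\
\cN(A)&\le(\tau-\tfrac12)A+A^2/6, && 0<A\le 1 .
\end{aligned}
\end{equation}

Define $f_n$ on $\Phi(I_n)$ by $\Phi'=f_n(\Phi)$. Inside $I_n$, put
$$
\rho=\Phi''/\Phi'=f_n'(\Phi),\qquad H=e_n(y'-y\rho).
$$
Thus $H(t)$ is the value at the point $1$ of the tangent to $|f_n|$ at $\Phi(t)$. On $(0,\tau)$ we have $\rho=1-a$ and $H=|1-a|$. At $t=\tau$ the function $\rho$ jumps down by $a$; elsewhere inside the branches it is continuous. Differentiating \eqref{H}, we find for $t$ inside $I_n$, $t\neq Q_n,\tau$,
\begin{gather}
\rho(t+\tau)=\frac{y'(t)}{y(t)}-y(t),\qquad \rho'(t+\tau)=-\frac{|y'(t)|}{y^2(t)}\big(H(t)+e_ny^2(t)\big),\label{rho}\\
H(t)=|y(t-\tau)|+\frac{y(t)\,y'(t-\tau)}{|y(t-\tau)|}\qquad (t>\tau).\label{Hf}
\end{gather}
We call $I_n$ \emph{regular} if $\rho$ is non-increasing inside $I_n$ and $H+e_ny^2>0$ on $(T_n,Q_n)\setminus\{\tau\}$. In this case $|f_n|$ is concave, and $\rho$ decreases strictly to $-\infty$ on $(T_n+\tau,T_{n+1})$.

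\begin{lemma}\label{first}
The branch $I_0$ is regular if $a<1$ or $1<a\le2$.
\end{lemma}
\begin{proof}
If $1<a\le2$, then $Q_0=\ln a/(a-1)<\tau$ and $H=a-1>y^2$ on $(0,Q_0)$. If $a<1$, the function $r=-y'/y$ satisfies $r'=y'H/y^2$ on $(0,Q_0)$, so it increases while $t<\tau$. For $\tau<t<Q_0$ we have $r(t)=\Phi(t)\exp\int_{t-\tau}^tr$. Hence $r'/r=\Phi'/\Phi+r(t)-r(t-\tau)$ stays positive, and $H>0$. In both cases \eqref{rho} shows that $\rho$ decreases on $(\tau,T_1)$.
\end{proof}

Let $I_n$ be regular and $k_n=1-\Phi(T_n)$. For $k\le k_n$, let $\ell_k$ be the affine function of slope $k$ which supports $f_n$, so that $e_n(\ell_k-f_n)\ge0$. By \eqref{rho}, $\ell_{k_n}(\xi)=k_n\xi$, and this line touches $f_n$ at $\Phi(T_n+\tau)$. For $k<k_n$ there is a single contact point $\Phi(t_k)$, with $T_n+\tau\le t_k<T_{n+1}$. Let $\Phi_k$ be equal to $\Phi$ for $t\le t_k$ and solve $\Phi_k'=\ell_k(\Phi_k)$ for $t\ge t_k$. This function is strictly monotone for $t\ge T_n$. It is also positive, since $\ell_k(0)>0$.

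\begin{lemma}\label{ext}
If $I_n$ is regular and $k<k_n$, then
$$
e_n\big[\Phi_k'(t)-\Phi_k(t)(1-\Phi_k(t-\tau))\big]>0,\qquad t>t_k .
$$
\end{lemma}
\begin{proof}
Put $y_k=\Phi_k-1$. We claim that $y_k'/y_k-y_k$ decreases strictly from $T_n$ up to the next zero of $y_k$. Before $t_k$ this follows from \eqref{rho}. If $t_k<Q_n$, then after $t_k$ its derivative is $-|y_k'|y_k^{-2}e_n(\ell_k(1)+y_k^2)$. For $e_n=1$ this is negative because $\ell_k(1)\ge f_n(1)>0$. For $e_n=-1$ it is negative because $-\ell_k(1)=H(t_k)>y^2(t_k)\ge y_k^2$.

Let $v_1=\Phi_k'/\Phi_k$ and $v_2(t)=-y_k(t-\tau)$, so that $v_1(t_k)=v_2(t_k)$. We must show that $e_nv_2<e_nv_1$ for $t>t_k$, which is obvious once $e_nv_2\le0$. Before that moment,
$$
(1/v_1)'=1-k/v_1,\qquad (1/v_2)'=1-\tilde\rho/v_2,\qquad \tilde\rho(t):=(y_k'/y_k-y_k)(t-\tau).
$$
By the claim, $\tilde\rho(t)<\rho(t_k+)\le k$. So $D=1/|v_2|-1/|v_1|$ satisfies $D'>-kD$ and $D(t_k)=0$. Hence $D>0$.
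\end{proof}

In the rest of this section we assume that
\begin{equation}\label{range}
3/2<\tau\le\pi/2,\qquad 0.42\le a<1 .
\end{equation}
Then $e_n=(-1)^n$. Since $e^{\cM(0.58)}<1.72$ and $e^{-\cN(0.72)}>0.42$, estimates \eqref{wr} yield $-0.58\le y\le0.72$. In this range
\begin{equation}\label{zy}
0.479\,\tau|y|\le 0.753\,|y|\le|z|\le1.496\,|y| .
\end{equation}

\begin{lemma}\label{ratio}
Under \eqref{range}, $A_{n+1}^2<A_n$ and $A_{n+1}^3<s_n$ for all $n\ge0$.
\end{lemma}
\begin{proof}
Write $A=A_n$ and $B=A_{n+1}$. First, $B\le 4A/3$. For odd $n$ this follows from $B\le\cN(A)\le1.071A+A^2/6$. For even $n$ we have $A\le0.58$ and
$$
\ln(1+B)\le A\Big(1.071-\frac A6-\frac{A^2}{12}\Big)\le\frac{4A}{3+2A}\le\ln\Big(1+\frac{4A}3\Big).
$$
Therefore $B^2\le0.96A$.

Suppose that $Q_n\le T_n+\tau$. As $|y|$ does not decrease on $[T_n-\tau,T_n]$,
\begin{equation}\label{sn}
|z(T_n)|=\int_{T_n-\tau}^{Q_n-\tau}|y|\,dt\le\tau s_n .
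\end{equation}
For odd $n$ this gives $s_n\ge0.479A>0.58^2\cdot4A/3\ge B^3$. For even $n$ it gives $s_n\ge(2/\pi)(A+A^2/2)>1.28A^2\ge B^3$.

Suppose that $Q_n>T_n+\tau$. Then $|y|\le s_n$ on $[Q_n-\tau,Q_n]$, so $|z(T_{n+1})|\le\tau s_n$ and $s_n\ge0.479B$. This suffices if $B\le0.69$. If $B>0.69$, then $n$ is even and $|y(Q_n-r)|\le\min\{s_n,0.58r\}$ for $0\le r\le\tau$. Hence $\ln1.69\le\tau s_n-s_n^2/1.16$, which forces $s_n>0.374>0.72^3$.
\end{proof}

\begin{lemma}\label{key}
Under \eqref{range}, every branch is regular and $H>y^2$ inside it.
\end{lemma}
\begin{proof}
We will use the following elementary inequality:
\begin{equation}\label{el}
\eta+Ys\Big(\frac1\eta-\frac1A\Big)>Y^2\quad\text{if }\ 0<\eta\le A,\ \ Y\ge0,\ \ Y^2<A,\ \ Y^3<s .
\end{equation}
Indeed, if $Ys\ge A^2$, the left side is at least $A$. If $0<Ys<A^2$, it is at least $2\sqrt{Ys}-Ys/A\ge\sqrt{Ys}>Y^2$. The case $Y=0$ is trivial.

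We argue by induction. The branch $I_0$ is regular by Lemma \ref{first}, and $Q_0<\tau$ by \eqref{zy}. By concavity, $H\ge s_0=A_0>y^2$ there. Let $n\ge1$ and assume the lemma for $I_{n-1}$. By \eqref{rho}, $\rho$ decreases on $(T_n,T_n+\tau]$. For $t$ inside $I_n$, write $Y=|y(t)|$ and $\eta=|y(t-\tau)|$. Put $\nu_n=|y(T_n+\tau)|$.

(i) \emph{The case $t\le\min\{Q_n,T_n+\tau\}$.} Here $y(t)y'(t-\tau)\ge0$. The concavity of $|f_{n-1}|$ gives $|y'(t-\tau)|\ge s_{n-1}(1-\eta/A_n)$. Since $Y\le A_n<1$ and $A_n^3<s_{n-1}$, relations \eqref{Hf} and \eqref{el} yield $H>y^2$. By \eqref{rho}, $\rho$ then decreases on $(T_n,\min\{T_{n+1},T_n+2\tau\})$.

(ii) \emph{The case $T_n+\tau<t\le Q_n$.} We have $Q_n<T_n+2\tau$. Otherwise $|z'|\ge\nu_n$ on $[T_n+\tau,T_n+2\tau]$ and $|z(T_n+\tau)|\ge\tau\nu_n$, contrary to \eqref{zy}. Thus $|f_n|$ is concave between $\Phi(T_n)$ and $1$, and
$$
H\ge s_n=|y(Q_n-\tau)|\ge\nu_n>y^2 .
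$$

By (i), (ii) and \eqref{rho}, the branch $I_n$ is regular. Two cases remain.

(iii) \emph{The case $Q_n<t\le T_n+\tau$.} We have $|z(T_n+\tau)-z(T_n)|\le\tau A_n$, while $|\ln(1+\xi)-\ln(1-0.8\xi)|\ge1.62|\xi|$ for $|\xi|<1$. Hence $\nu_n\le0.8A_n$. By concavity, \eqref{sn} and \eqref{zy},
$$
H\ge s_n\ge0.479A_n>0.64\cdot0.72\,A_n\ge\nu_n^2\ge y^2 .
$$

(iv) \emph{The case $t>\max\{Q_n,T_n+\tau\}$.} Again $y(t)y'(t-\tau)\ge0$, and the concavity of $|f_n|$ gives $|y'(t-\tau)|\ge s_n(1-\eta/A_n)$. Since $Y\le A_{n+1}$, we conclude by \eqref{Hf}, \eqref{el} and Lemma \ref{ratio}.
\end{proof}

For $0\le\sigma\le\tau$, define $F_n(\sigma,\cdot)$ on $\Phi(I_n)$ by
$$
F_n(\sigma,\Phi(s))=\Phi(s+\sigma),\qquad s\in I_n .
$$

\begin{corollary}\label{conv}
Under \eqref{range}, the function $e_nF_n(\sigma,\cdot)$ is concave.
\end{corollary}
\begin{proof}
We must show that the slope $R(s)=\Phi'(s+\sigma)/\Phi'(s)$ does not increase inside $I_n$. Almost everywhere, $R'=R\,(\rho(s+\sigma)-\rho(s))$. If $s+\sigma<T_{n+1}$, then $R>0$ and $\rho(s+\sigma)\le\rho(s)$. If $s+\sigma>T_{n+1}$, then $R<0$, $s>Q_n$ and $s+\tau<T_{n+2}$. By \eqref{rho} and Lemma \ref{key},
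$$
\rho(s+\sigma)-\rho(s)\ge\rho(s+\tau)-\rho(s)=\frac{H(s)-e_ny^2(s)}{|y(s)|}>0 .\qedhere
$$
\end{proof}

\section{Bounding relations and the convergence of solutions}\label{BR}

Let $u\geq0$, $u\not\equiv0$, be an entire solution of \eqref{mild}. Put
$$
p=\inf u,\qquad q=\sup u,\qquad g=u(1-w),\qquad U_\sigma(t)=P_\sigma u(t-\sigma).
$$
Then $U_0=u$, $U_\tau=w$ and $p\le U_\sigma\le q$. Let $\Gamma\subset[p,q]^2$ be the closure of the set of values of $(u,w)$; we also regard $g$ as a function on $\Gamma$. By \eqref{mild}, for fixed $(t,x)$ the function $\sigma\mapsto U_\sigma(t,x)$ is Lipschitz, and
\begin{equation}\label{V}
-\partial_\sigma U_\sigma(t)=P_\sigma g(t-\sigma)\quad\text{for almost all }\sigma\ge0 .
\end{equation}

We state the next two lemmas for upper bounds. When $p>0$, each has a mirror version with the same proof, in which the inequalities are reversed, `concave' is replaced by `convex', and $p$, $q$ are interchanged.

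\begin{lemma}\label{speed}
Let $h$ be continuous and concave on $[p,q]$, and let $g\le h(u)$. Then $h(q)\ge0$ and, for $0\le\sigma\le\tau$,
\begin{equation}\label{time}
\int_w^{U_\sigma}\frac{d\xi}{h^+(\xi)}\le\tau-\sigma\quad\text{whenever }w<U_\sigma ,
\end{equation}
where $h^+=\max\{h,0\}$. For $\sigma=0$ this holds at all points of $\Gamma$ with $w<u$. Moreover, $\Gamma$ contains a point $(q,w_*)$ with $w_*\le1$.
\end{lemma}
\begin{proof}
By \eqref{V} and Jensen's inequality, $-\partial_\sigma U_\sigma\le h(U_\sigma)$. If $h(q)<0$ and $u(t,x)$ is close to $q$, this forces $U_\sigma(t,x)$ to exceed $q$ for some $\sigma$, which is impossible. Dividing the differential inequality by $h^+(U_\sigma)+\varepsilon$ and integrating, we get \eqref{time} with $h^++\varepsilon$ in place of $h^+$. For $\sigma=0$ this estimate extends to $\Gamma$ by continuity. Now let $\varepsilon\to0$.

If there were no point $(q,w_*)$ as stated, compactness would give $\delta,L>0$ such that $g\le-\delta+L(q-u)$ on $\Gamma$. This contradicts the first assertion.
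\end{proof}

Taking $h(\xi)=(1-p)\xi$, and $h(\xi)=(1-q)\xi$ in the mirror version, we obtain
\begin{equation}\label{crude}
p\le1,\quad \ln q\le\tau(1-p);\qquad q\ge1,\quad -\ln p\le\tau(q-1)\ \ \text{if }p>0 .
\end{equation}

\begin{lemma}\label{bell}
Let $F(\sigma,\xi)$ and $\partial_\sigma F$ be continuous on $[0,\tau]\times[p,q]$. Let $F$ be concave in $\xi$, with $F(0,\xi)=\xi$. If
$$
(\partial_\sigma F)(\sigma,U_\sigma)\ge F(\sigma,U_\sigma)(1-w)\quad\text{on }\R\times X\text{ for all }\sigma\in[0,\tau],
$$
then $u\le F(\sigma,U_\sigma)$ for all $\sigma\in[0,\tau]$.
\end{lemma}
\begin{proof}
Fix $t_0$, and put $m(r)=P_ru(t_0)=U_r(t_0+r)$ and $G(r,\xi)=e^{qr}F(r,\xi)$. Fix also $\sigma$ and a point of $X$, and let $\psi(r)=P_{\sigma-r}G(r,m(r))$ for $0\le r\le\sigma$. Since $m(r+\varepsilon)=P_\varepsilon m(r)$, Jensen's inequality gives
$$
\psi(r+\varepsilon)-\psi(r)\ge P_{\sigma-r}\big[G(r+\varepsilon,m(r))-G(r,m(r))\big].
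$$
So $\psi(r)+Cr$ is non-decreasing for some $C$, and $\psi'(r)\ge P_{\sigma-r}(\partial_rG)(r,m(r))$ almost everywhere. Therefore
$$
G(\sigma,m(\sigma))\ge P_\sigma u(t_0)+\int_0^\sigma P_{\sigma-r}\big[(q+1-w(t_0+r))\,G(r,m(r))\big]\,dr .
$$
By \eqref{mild}, the function $e^{qr}u(t_0+r)$ satisfies the same relation with equality. As $q+1-w$ is positive and bounded, iterating the resulting inequality for the difference gives $e^{q\sigma}u(t_0+\sigma)\le G(\sigma,m(\sigma))$.
\end{proof}

From now on $p>0$. The next lemma carries a bound on $g$ from the initial part of a branch to the whole branch.

\begin{lemma}\label{branch}
Let $\tau>1$, and let $I_n$ be a regular branch of $\Phi$. Suppose that $\Phi(T_n)<p$ if $e_n=1$, and $\Phi(T_n)>q$ if $e_n=-1$. Suppose also that
\begin{equation}\label{acc}
e_n\big(w-\Phi(s-\tau)\big)\ge0\quad\text{whenever }u=\Phi(s),\ s\in[T_n,T_n+\tau].
\end{equation}
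Then $[p,q]$ lies in the interior of $\Phi(I_n)$, and $e_n(g-f_n(u))\le0$.
\end{lemma}
\begin{proof}
We take $e_n=1$. For $e_n=-1$ one uses the mirror version of Lemma \ref{speed} in the same way. We claim that
\begin{equation}\label{lines}
g<\ell_k(u)\quad\text{on }\Gamma\quad\text{for all }k\le k_n .
\end{equation}
This holds for $k=k_n$, since $w\ge p>\Phi(T_n)$. If \eqref{lines} fails, let $k<k_n$ be the largest slope for which it does. Then $g\le\ell_k(u)$ on $\Gamma$, with equality at some point $(u_*,w_*)$.

Let $h$ be the concave function equal to $f_n$ to the left of $\Phi(t_k)$ and to $\ell_k$ to the right. We have $g\le h(u)$. For $u\le\Phi(T_n+\tau)$ this is \eqref{acc}, and for $\Phi(T_n+\tau)<u<\Phi(t_k)$ it follows from \eqref{lines} for the slopes greater than $k$. Since $h<\ell_k$ to the left of $\Phi(t_k)$, we have $u_*\ge\Phi(t_k)$. There are three possibilities.

(i) \emph{The value $u_*$ is not attained by $\Phi_k$ on $[t_k,+\infty)$.} Then $k<0$, and $u_*\ge\bar u$, where $\bar u\ge\Phi(T_{n+1})>1$ is the zero of $\ell_k$. As $h(q)\ge0$, we get $u_*=q=\bar u$, and hence $w_*=1$. But the integral of $1/h$ over $(1,\bar u)$ diverges, contrary to \eqref{time}.

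(ii) \emph{We have $u_*=\Phi_k(t_*)$ with $t_*>t_k$.} Since $\Phi_k'=h(\Phi_k)$ for $t>T_n$, inequality \eqref{time} gives $w_*\ge\Phi_k(t_*-\tau)$. By Lemma \ref{ext}, $u_*(1-w_*)<\Phi_k'(t_*)=\ell_k(u_*)$, a contradiction.

(iii) \emph{We have $u_*=\Phi(t_k)$.} Then $w_*=\Phi(t_k-\tau)$, so the integral of $1/h$ over $(w_*,u_*)$ equals $\tau$. Moreover, $t_k>T_n+\tau$ because $w_*>\Phi(T_n)$. Choose $j\in(k,k_n)$ with $t_j\in(t_k-\tau,t_k)$. For a small $\delta>0$ we have $g\le\min\{h,\ell_j-\delta\}(u)$. This concave majorant is smaller than $h$ near $\Phi(t_j)$. Its integral in \eqref{time} therefore exceeds $\tau$, again a contradiction.

This proves \eqref{lines}. By Lemma \ref{speed}, $\ell_k(q)\ge0$ for all $k\le k_n$. Letting $k\to-\infty$ we get $q\le\Phi(T_{n+1})$. Now \eqref{acc} and \eqref{lines} give $g\le f_n(u)$.

Suppose finally that $q=\Phi(T_{n+1})$, and take $(q,w_*)\in\Gamma$ with $w_*\le1=\Phi(T_{n+1}-\tau)$. The integral of $1/f_n$ over $(w_*,q)$ is at least $\tau$. As in (iii), the majorant $\min\{f_n,\ell_j-\delta\}$ with $t_j\in(Q_n,T_{n+1})$ then violates \eqref{time}.
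\end{proof}

\begin{corollary}\label{wright}
Let $\tau>1$ and $p<1<q$. Then $\ln q\le\cM(1-p)$. If $q<2$, then also $-\ln p\le\cN(q-1)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{branch} to $I_0$, with $a<p$ and with $q<a\le2$, respectively. This branch is regular by Lemma \ref{first}, and \eqref{acc} is trivial since $\Phi=a$ on $[-\tau,0]$. Use \eqref{wr}, and let $a$ tend to $p$ or to $q$.
\end{proof}

We can now prove the comparison principle.

\begin{proposition}\label{comp}
Assume \eqref{range} and $a<p$. Then $[p,q]\subset\Phi(I_n)$ for all $n\ge0$.
\end{proposition}
\begin{proof}
Consider the inequality
\begin{equation}\label{back}
e_n\big(w-\Phi(s+\sigma-\tau)\big)\ge0\quad\text{whenever }U_\sigma=\Phi(s),\ s\in I_n,\ 0\le\sigma\le\tau .
\end{equation}
Our induction hypothesis is that $e_n(\xi-\Phi(T_n))>0$ for all $\xi\in[p,q]$, and that \eqref{back} holds under the restriction $s+\sigma-\tau\le T_n$. For $n=0$ both parts follow from $a<p$. Assume the hypothesis for some $n$. We take $e_n=1$; the other case is its mirror image.

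For $\sigma=0$ the hypothesis gives \eqref{acc}. By Lemmas \ref{key} and \ref{branch}, $[p,q]$ lies in the interior of $\Phi(I_n)$, and $g\le f_n(u)$. This gives the first part of the hypothesis for $n+1$. Next, \eqref{time} with $h=f_n$ proves \eqref{back} in the remaining case $s+\sigma-\tau>T_n$. At $U_\sigma=\Phi(s)$ we have
$$
\partial_\sigma F_n=F_n\,(1-\Phi(s+\sigma-\tau))\ge F_n\,(1-w).
$$
So Corollary \ref{conv} and Lemma \ref{bell} give $u\le F_n(\sigma,U_\sigma)$ for all $\sigma\in[0,\tau]$. Write this inequality at the time $t-\sigma$, with $\tau-\sigma$ in place of $\sigma$, and apply $P_\sigma$. By Jensen's inequality,
\begin{equation}\label{J}
U_\sigma\le F_n(\tau-\sigma,w).
\end{equation}

Now let $U_\sigma=\Phi(s)$, where $s\in I_{n+1}$ and $s_0:=s+\sigma-\tau\le T_{n+1}$. Then $s_0\in I_n$, and $w=\Phi(s')$ for some $s'\in I_n$. If $s'>s_0$, then $s<s'+\tau-\sigma<T_{n+2}$. Since $\Phi$ decreases on $I_{n+1}$, \eqref{J} would give $U_\sigma\le\Phi(s'+\tau-\sigma)<\Phi(s)$. Hence $w\le\Phi(s_0)$, which is the second part of the hypothesis for $n+1$.
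\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\kappa=1-p$ and $\beta=q-1$. By \eqref{crude}, these numbers are non-negative and can only vanish together. Suppose that they are positive.

If $\tau\le1$, then \eqref{crude} gives $-\ln(1-\kappa)\le\beta\le e^\kappa-1$, which is false for $0<\kappa<1$.

Let $1<\tau\le\pi/2$. Starting from $\kappa\le1$, we bound $\beta$ and $\kappa$ alternately. For $\beta$ we use $\ln(1+\beta)\le\cM(\kappa)$. For $\kappa$ we use $-\ln(1-\kappa)\le\tau\beta$ in the first two steps, and $-\ln(1-\kappa)\le\cN(\beta)$ afterwards. The right-hand sides increase with $\tau$, so we may evaluate them at $\tau=\pi/2$. The explicit formulas for $\cM$ and $\cN$ give, column by column,
$$
\begin{array}{c|ccccccc}
\kappa\le&1&0.844&0.8&0.683&0.627&0.594&0.573\\ \hline
\beta\le&1.18&1.02&0.97&0.84&0.772&0.732&0.72
\end{array}
$$

If $\tau\le3/2$, Corollary \ref{wright} and \eqref{ser}, taken at $\tau=3/2$, now yield Wright's inequalities
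$$
\ln(1+\beta)\le\kappa-\kappa^2/6,\qquad -\ln(1-\kappa)\le\beta+\beta^2/6 .
$$
Comparing derivatives shows that $\kappa-\kappa^2/6\le\ln(1+\kappa+\kappa^2/3)$. Hence $\beta\le\kappa+\kappa^2/3$, and
$$
-\ln(1-\kappa)\le\kappa+\kappa^2/2+\kappa^3/9+\kappa^4/54,
$$
which is false.

If $3/2<\tau\le\pi/2$, we take $a=0.42<p$. By Proposition \ref{comp}, $[p,q]\subset\Phi(I_n)$ for all $n$. By Proposition \ref{ode}(a), these intervals shrink to the point $1$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $u_t\le\Delta u+u$, we have $u\le e^\tau w$ for $t\ge\tau$. Thus $u_t\le\Delta u+u(1-e^{-\tau}u)$ for these $t$, and $u$ is bounded by some constant $C$. Then $u_t\ge\Delta u-Cu$, so that $w\le e^{C\tau}u$ and
$$
u_t\ge\Delta u+u(1-e^{C\tau}u),\qquad t\ge\tau .
$$
By \cite{AW}, for every $c'<2$ we have $\liminf_{t\to+\infty}\inf_{|x|\le c't}u\ge e^{-C\tau}$. Let $t_j\to+\infty$ and $|x_j|\le ct_j$, with $c<2$. By parabolic estimates, a subsequence of $u(t_j+\cdot,x_j+\cdot)$ converges locally uniformly to an entire solution bounded below by $e^{-C\tau}$. By Theorem \ref{T3}, $u(t_j,x_j)\to1$. In the other two situations, comparison with spatially constant functions gives the same lower bound uniformly in $x$, and the argument is unchanged.
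\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The profile of a wave $u=\phi(\nu\cdot x+ct)$ solves the non-local KPP-Fisher equation
$$
\phi''-c\phi'+\phi(1-K*\phi)=0,\qquad K(s)=(4\pi\tau)^{-1/2}e^{-(s-c\tau)^2/(4\tau)} .
$$
(The case $\tau=0$ is classical.) By \cite{BNPR}, for each $c\ge2$ this equation has a bounded positive solution with $\phi(-\infty)=0$ and $\liminf_{s\to+\infty}\phi(s)>0$. Every limit of the translates $\phi(\cdot+s_j)$, $s_j\to+\infty$, defines an entire solution with positive infimum. If $\tau\le\pi/2$, Theorem \ref{T3} gives $\phi(+\infty)=1$.

Now let $\tau>\pi/2$, and suppose that there are fronts $\phi_j$ with speeds $c_j\to+\infty$. Put $\psi_j(t)=\phi_j(c_jt)$ and $\epsilon_j=c_j^{-2}$. By \eqref{crude}, $\psi_j\le e^\tau$. Boundedness also implies that
$$
\psi_j'(t)=\frac1{\epsilon_j}\int_t^{+\infty}e^{(t-s)/\epsilon_j}\,\psi_j(s)\big(1-(K_j*\psi_j)(s-\tau)\big)\,ds ,
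$$
where $K_j$ is the centered Gaussian density of variance $2\tau\epsilon_j$. Hence any sequence of translates of the $\psi_j$ has a subsequence converging locally uniformly to a solution of \eqref{H} on $\R$.

Normalize $\psi_j$ so that it first reaches $1/2$ at $t=0$. The limit solution is then attracted by $\gamma$, by Proposition \ref{ode}(b). So, along a subsequence, there are times $r_j$ at which the distance between the segment of $\psi_j$ and $\gamma$ tends to $0$. Fix a closed $\delta$-neighborhood of $\gamma$ contained in its basin of attraction. Since $\psi_j(+\infty)=1$, there is a first time $t_j>r_j$ at which this distance equals $\delta$. The invariance of $\gamma$ implies that $t_j-r_j\to+\infty$. A limit of $\psi_j(t_j+\cdot)$ is therefore a solution of \eqref{H} which stays in the neighborhood for $t\le0$ and is at distance $\delta$ from $\gamma$ at $t=0$. Its $\alpha$-limit set is compact, invariant and contained in the basin, so it meets $\gamma$. This contradicts the stability of $\gamma$. Thus there are no fronts with sufficiently large speeds.
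\end{proof}

\end{document}
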